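\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\Gc}{\Gamma_{\rm cusp}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cV}{{\mathcal V}}

\begin{document}
\title{The QCD cusp anomalous dimension near threshold to all loops}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the three leading terms of the QCD cusp anomalous dimension for nearly antiparallel lines, $\phi=\pi-\delta$, at every loop order, up to the contribution of the quark antiquark potential. At $k\ge5$ loops the leading singularity is $\delta^{3-k}$. The three series sum to a ratio of Gamma functions, whose parameters are fixed by the three-loop cusp anomalous dimension and the two-loop octet potential. We also obtain the coefficient of the highest power of $\log\delta$ at each loop order, with its exact dependence on the angle. Both results include the purely gluonic terms at five loops and beyond.
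\end{abstract}

\maketitle

The soft radiation of heavy particles is described by Wilson lines with a cusp, whose anomalous dimension $\Gc$ \cite{Polyakov} fixes the infrared poles of amplitudes with massive quarks \cite{KR92}. Its dependence on the angle was computed in QCD at two loops in \cite{KR87} and at three loops in \cite{GHKM,GHKM2}. After partial results \cite{BGHS,BDHY,GLP}, the complete four-loop function was reported recently \cite{Kidonakis}. Beyond four loops, the analytic results in the literature concern abelian and large-$n_f$ terms \cite{Review}, and the light-like limit has been estimated numerically \cite{Herzog}. In this Letter we derive results for all loop orders and all color structures in the limit of antiparallel lines, which corresponds to the threshold for pair production.

Through three loops $\Gc$ has a simple pole in this limit. Its residue is the static potential, up to terms proportional to the $\beta$ function \cite{Kilian,GHKM2}. The logarithm that spoils this relation at four loops is discussed in \cite{Review}. The mechanism we use, transitions between singlet and adjoint states of the pair, is that of potential NRQCD \cite{ADM,pNRQCD}. It was applied to the cusp in ${\mathcal N}=4$ super Yang-Mills in \cite{CHMS}, where scalar exchange produces a double pole at three loops. The fusion of conformal lines is treated in general in \cite{Fusion}, and ratios of Gamma functions similar to ours occur in planar ${\mathcal N}=4$ super Yang-Mills \cite{CGS}. In QCD the transition is mediated by the chromoelectric field, and we follow it two orders beyond the leading one.

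We consider a Wilson line $W$ in the fundamental representation of $SU(N)$, running along the rays
\begin{equation}
x_\pm(s)=s\,u\pm\tfrac12 r(s)\,n\,,\qquad r=\rho s\,,
\end{equation}
with $u,n$ orthonormal and $\rho=2\tan(\delta/2)$. The Euclidean cusp angle is $\phi=\pi-\delta$. Following \cite{GHKM}, we use the light-like cusp anomalous dimension $K$ as the coupling,
\begin{equation}\label{defh}
\Gc=\frac{C_F}{C_A}\sum_{k\ge1}h^k\omega_k\,,\qquad h=\frac{C_A}{C_F}K(\alpha_s)\,,
\end{equation}
so that $h=C_A\alpha_s/\pi+\cO(\alpha_s^2)$. The result of \cite{GHKM} reads
\begin{align}
\omega_1={}&\tilde A_1\,,\qquad
\omega_2=\frac12\Big[\tilde A_3+\tilde A_2+\frac{\pi^2}{6}\tilde A_1\Big]\,,\notag\\
\omega_3={}&\frac14\Big[\tilde A_5+\tilde A_4-\tilde A_2+\tilde B_5+\tilde B_3\notag\\
&\quad+\frac{\pi^2}{3}(\tilde A_3+\tilde A_2)-\frac{\pi^4}{180}\tilde A_1\Big]\,.\label{known}
\end{align}
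The functions are given in (\ref{functions}) below, and a tilde means that the value at $\phi=0$ is subtracted.

We write $L=\log(2\delta)$. Powers of $L$ are understood in symbols like $\cO(\delta)$, and $L$ counts as even in $\delta$. It is natural to treat $h$ and $\delta$ as equally small. We therefore assign the order $k+l$ to a term $h^k\delta^lL^j$, and denote by $\cR_m$ any sum of terms of order $m$ or higher.

In the $\overline{\rm MS}$ scheme $\Gc$ does not depend on the dimension $D=4-2\epsilon$. As in \cite{Critical}, we may thus compute it at $\epsilon=-\beta(\alpha_s)$, with $\beta=\beta_0\alpha_s/(4\pi)+\dots$, where the coupling does not run. The theory is then scale invariant, and $-\log W=\Gc\int ds/s$ up to terms from the ends of the contour.

For small $\delta$ there are two momentum scales at each point, $1/r$ and $1/s$. Our starting point is their standard factorization to all orders in perturbation theory \cite{pNRQCD,Regions}. Integrating out the first scale leaves a color singlet $S$ and an octet $O$ on the bisector, with
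\begin{align}
{\mathcal L}={}&S^\dagger(\partial_s+V_s)S+O^\dagger(D_s+V_o)O\notag\\
&+\sum_i\lambda_i\,r^{d_i-1}\,\Psi^\dagger Q_i\Psi\,.\label{Lag}
\end{align}
Here $\Psi=(S,O)$. The operators $Q_i$ have dimension $d_i\ge2$ and are built from $gF_{\mu\nu}$, the light quark fields $gq$ and covariant derivatives. The couplings are local functionals of $r(s)$. We subtract divergences on the line at the local scale $\mu=\kappa/r(s)$, which preserves scale invariance, and set $\kappa=1$ for now. Then $rV_s$, $rV_o$ and $\lambda_i$ are power series in $h$ and $r'=\rho$, without logarithms.

The reflection $s\to-s$, combined with charge conjugation, maps the profile $r(s)$ to $r(-s)$. It exchanges the vertices $S\to O$ and $O\to S$, and reverses the signs of $r'$ and $D_s$. In particular, $rV_s$ and $rV_o$ are even in $\rho$. Hence $sV_s$ and
\begin{equation}
z=s\,(V_o-V_s)
\end{equation}
are odd Laurent series in $\delta$ that begin with $1/\delta$. One-gluon exchange gives $sV=\alpha_s{\bf T}_1\cdot{\bf T}_2\cot\delta$, so that $z=\frac12\pi h\cot\delta+\cO(h^2)$ has order zero.

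The cusp creates the singlet. Therefore $\Gc=sV_s+U$, where $U$ sums the connected correlators of the vertices in the second line of (\ref{Lag}). An octet propagating from $s_2$ to $s_1$ supplies a factor $(s_2/s_1)^z$. The integrals can be expanded in $z$, because the correlators fall off as powers of the distance.

A term with $m$ vertices is suppressed at least by $h^{\lceil m/2\rceil}\prod_i\delta^{d_i-1}$. One vertex gives a scaleless integral, and four or more give $\cR_6$. Three vertices can reach order five only if all have $d_i=2$. The only such operator invariant under rotations and reflections transverse to the plane of the cusp is $E=gF_{\mu\nu}u^\mu n^\nu$. It is odd under $n\to-n$, so its three-point function on the bisector vanishes. Color singlet operators contain two or more fields, have $d_i\ge3$, and contribute to $\cR_6$. This leaves the transition $S\to O\to S$ with two vertices.

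At order $h^0$ the singlet-octet vertex is the flux between the lines, as one sees in the gauge $n\cdot A=0$,
\begin{equation}
\int_{-r/2}^{r/2}dy\,E(s,y)=rE+\frac{r^3}{24}D_n^2E+\dots
\end{equation}
Operators with $d_i=3$ thus have $\lambda_i=\cO(h)$. Through order five, these operators and $D_n^2E$ enter only via their free correlator with $E$, in which they can be traded for multiples of $D_sE$ and $D_s^2E$. In the plane of the cusp the free $\langle EE\rangle$ is proportional to $(s^2+y^2)^{-2}$, which gives $D_n^2E\to-\frac15D_s^2E$. We integrate by parts against $s^{\pm z}$ and add the reflected vertex. The dipole term is then multiplied by
\begin{align}
1&+\sigma h\rho\,\big[(2+z)-(2-z)\big]\notag\\
&-\frac{\rho^2}{120}\big[(3+z)(2+z)+(3-z)(2-z)\big]\,,
\end{align}
with some constant $\sigma$. Since $\rho z=\frac12\pi h+\cR_2$, the terms containing $z$ only change the normalization at relative order $h^2$. The others combine with the factor $\rho^2$ of the two dipoles into
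\begin{equation}\label{fifteen}
\rho^2\Big(1-\frac{\rho^2}{10}\Big)=\delta^2\Big(1+\frac{\delta^2}{15}\Big)+\cO(\delta^6)\,.
\end{equation}
The product $\lambda_E(h,\rho)\lambda_E(h,-\rho)$ of the dipole couplings is even in $\rho$ and constant at $h=0$. It therefore depends on $\rho$ only at relative order three.

The operator $E$ at the end of an adjoint line is renormalized multiplicatively \cite{BCK}. Let $2+\gamma$ be its scaling dimension. Its two-point function is a pure power, proportional to $(r_1r_2)^\gamma/(s_1-s_2)^{4+2\gamma}$. Setting $s_1/s_2=e^t$, we see that $U$ is proportional to (\ref{fifteen}) times $\rho^{2\gamma}$ times
\begin{equation}\label{integral}
\int_0^\infty\!\frac{dt\,e^{-zt}}{(2\sinh\frac t2)^{4+2\gamma}}
=\frac{\Gamma(-3-2\gamma)\,\Gamma(2+\gamma+z)}{\Gamma(z-1-\gamma)}\,.
\end{equation}
Power divergences at $t=0$ vanish in dimensional regularization. The logarithmic one is the pole $z(z^2-1)/(12\gamma)$, and it is cancelled by the counterterm of $V_s$. A change of this subtraction is local, as are the contact terms dropped when integrating by parts. By reflection symmetry all such terms are odd in $\delta$, and we absorb them, together with $sV_s$, into a series $\cV$. Dividing (\ref{integral}) by its value at $z=0$, and taking the leading normalization from $\omega_1$, we arrive at
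\begin{equation}\label{main}
\frac{C_A}{C_F}\Gc=\cV-\frac{h\,b}{3}\,\delta^2\Big(1+\frac{\delta^2}{15}\Big)F(z)+\cR_6\,,
\end{equation}
where $b=1+b_1h+b_2h^2$ and
\begin{align}
F(z)&=\Big(1-\frac{z^2}{(1+\gamma)^2}\Big)\Big(G-z\,\frac{G-1}{\gamma}\Big)\,,\notag\\
G&=(2\delta)^{2\gamma}\,\frac{\Gamma(1+z+\gamma)\,\Gamma(1-\gamma)}{\Gamma(1+z-\gamma)\,\Gamma(1+\gamma)}\,.\label{defF}
\end{align}
Each coefficient of $\cV=\sum_kh^k\cV_k$ is odd in $\delta$, has at most a simple pole, and is free of logarithms.

It remains to find $b$, $\gamma$ and $z$ through relative order $h^2$. To this end we expand (\ref{known}) around $\phi=\pi$. Let $[w]$ be the iterated integral from $0$ to $\phi$ of a word $w$ in the forms $p=d\phi$ and $c=\cot\phi\,d\phi$, with the leftmost letter integrated last. Words ending in $c$ are defined by $[c]=\ell=\log(2\sin\phi)$ and $[cc]=\ell^2/2$. The harmonic polylogarithms of \cite{GHKM} have argument $y=1-e^{2i\phi}$, so their kernels are $dy/(1-y)=-2ip$ and $dy/y=c+ip$. We substitute these, and treat $B_5$ by differentiating and integrating back from $\phi=0$. With $\chi=\cot\phi$ and $X=[pccp]+[cpcp]-\phi^4/24$, this gives
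\begin{widetext}
\begin{equation}\label{functions}
\begin{aligned}
A_1={}&\chi\phi\,,\qquad A_2=\frac{\pi^2}{3}-\phi^2-2\chi[cp]\,,\qquad
A_3=\frac{\chi}{3}\phi(\phi^2-\pi^2)+2\chi^2[pcp]\,,\\
A_4={}&\frac{\pi^2\phi^2}{3}-\frac{\phi^4}{6}+\chi\Big(\frac{2\pi^2}{3}[cp]-16[ppcp]-12[cppp]+6\zeta_3\phi\Big)-8\chi^2X\,,\\
A_5={}&\frac{\chi}{6}\phi(\pi^2-\phi^2)^2+8\chi^3\!\int_0^\phi\! X\,d\phi'\\
&+\chi^2\Big(16[pppcp]+12[pcppp]+16[cpppp]-\frac{2\pi^2}{3}\big([pcp]+2[cpp]\big)-3\zeta_3\phi^2\Big)\,,\\
B_3={}&4[pcp]-2[cpp]+\chi\Big(4[ccp]+\frac{\phi^3}{3}\Big)\,,\qquad
B_5=\frac{1}{2\sin\phi}\int_0^\phi\frac{d\phi'}{\sin\phi'}\big(3\zeta_3\phi'+4[pcpp]\big)\,.
\end{aligned}
\end{equation}
These expressions reproduce the small angle expansion of \cite{GHKM}. Near $\phi=\pi$ we use the composition of paths,
\begin{equation}\label{paths}
[w](\pi-\delta)=\sum_{w=w'w''}(-1)^{|w'|}\,[w'](\delta)\,Z_{w''}\,.
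\end{equation}
Here $|w'|$ counts the letters $p$, so that $[w'](\delta)$ has parity $(-1)^{|w'|}$, and $Z_w$ is the value at $\phi=\pi$ with $\ell$ set to zero. From the Fourier series $\ell=-\sum_{j\ge1}\cos(2j\phi)/j$ one finds
\begin{gather}
Z_{p^j}=\frac{\pi^j}{j!}\,,\qquad Z_{cp}=Z_{pcp}=Z_{cpp}=0\,,\qquad Z_{ccp}=\frac{\pi^3}{24}\,,\qquad Z_{pccp}=-Z_{cpcp}=\frac{\pi^4}{24}\,,\notag\\
Z_{ppcp}=-Z_{pcpp}=3Z_{cppp}=\frac{3\pi\zeta_3}{4}\,,\qquad Z_{pppcp}=-Z_{pcppp}=2Z_{cpppp}=\frac{\pi^2\zeta_3}{4}\,,\qquad\int_0^\pi X\,d\phi=0\,.
\end{gather}
From now on $\chi$, $\ell$ and $[w]$ have argument $\delta$. For each function $f$ in (\ref{functions}), the even part of $f(\pi-\delta)$ is $f(\delta)+\pi^2\Delta f$, with
\begin{equation}\label{even}
\begin{aligned}
\Delta A_1={}&0\,,\qquad\Delta A_2=-1\,,\qquad\Delta A_3=\chi\delta\,,\qquad
\Delta A_4=\frac{\pi^2}{6}-\delta^2-6\chi[cp]+\chi^2\Big(2\delta^2+\frac{\pi^2}{3}\Big)\,,\\
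\Delta A_5={}&\frac{\chi\delta}{6}(10\delta^2-\pi^2)+\chi^2\big(6[pcp]+8[cpp]\big)-\frac{\chi^3\delta}{3}(2\delta^2+\pi^2)\,,\\
\Delta B_3={}&\chi\delta-\ell\,,\qquad
\Delta B_5=\frac{1}{\sin\delta}\int_0^\delta\frac{[pc]\,d\delta'}{\sin\delta'}=L-2+\delta^2\Big(\frac{2L}{9}-\frac{23}{54}\Big)+\cO(\delta^4)\,.
\end{aligned}
\end{equation}
The even parts $\omega_k^+$ are therefore
\begin{equation}\label{plus}
\begin{aligned}
\omega_1^+={}&-\frac{\delta^2}{3}-\frac{\delta^4}{45}+\cO(\delta^6)\,,\qquad
\omega_2^+=-\Big(\frac14+\frac{5\pi^2}{36}\Big)\delta^2+\cO(\delta^4)\,,\\
\omega_3^+={}&\frac{\pi^2}{12}+\frac{\pi^4}{36}+\Big(\frac{5}{36}+\frac{\zeta_3}{12}-\frac{23\pi^2}{54}-\frac{5\pi^4}{144}+\frac{\pi^2}{18}L\Big)\delta^2+\cO(\delta^4)\,.
\end{aligned}
\end{equation}
The logarithms of the odd parts $\omega_k^-$ follow from (\ref{paths}) and $\partial_L[wc]=[w]$, $\partial_L[wp]=0$,
\begin{equation}\label{minus}
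\begin{aligned}
\partial_L\omega_2^-={}&\pi\chi(1-\chi\delta)\,,\\
\partial_L\omega_3^-={}&\pi\Big\{-\chi(1-\chi\delta)^2\ell+\frac{\pi^2}{2}\chi(1-\chi\delta)+2\chi\delta^2-\frac23\chi^2\delta^3+2\chi^3[cpp]-\delta-\frac\chi2\Big\}
=\frac{\pi(2\pi^2-1)}{12}\,\delta+\cO(\delta^3)\,.
\end{aligned}
\end{equation}
\end{widetext}

The series $\cV$ is odd, so the $\delta^2$ terms of (\ref{plus}) fix $b$ and $\gamma$. At two loops eq.~(\ref{main}) shows that the absence of $L$ means $\gamma=\cO(h^2)$. At three loops it gives for the coefficient of $\delta^2$ the value $-\frac13(b_2+2\gamma L/h^2)-\frac{\pi^2}{20}-\frac{\pi^4}{60}$. Hence
\begin{align}
\gamma&=-\frac{\pi^2}{12}h^2+\cO(h^3)\,,\qquad b_1=\frac34+\frac{5\pi^2}{12}\,,\notag\\
b_2&=-\frac{5}{12}-\frac{\zeta_3}{4}+\frac{203\pi^2}{180}+\frac{13\pi^4}{240}\,.\label{bgamma}
\end{align}

For $z$ we need the loop corrections to the potentials only at leading power in $\delta$. Since $U$ has no $1/\delta$ term below four loops, $V_s$ can be read off from the pole of (\ref{known}), which is given in \cite{GHKM}. The octet potential follows from it by $-C_F\to1/(2N)$. This replacement is exact in $\epsilon$ at one loop. At two loops one must add the finite relative correction $(\alpha_s/4\pi)^2C_A^2\pi^2(\pi^2-12)$ \cite{Octet}. We obtain
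\begin{align}
z&=\frac{\pi h}{2}\,(1+v_1h+v_2h^2)\cot\delta+\cR_3\,,\quad v_1=\frac{\pi^2}{12}-1\,,\notag\\
v_2&=\frac54+\frac{\pi^2}{12}-\frac{49\pi^4}{2880}+\frac{\pi^2(\pi^2-12)}{16N^2}\,.\label{zvalue}
\end{align}
Eqs. (\ref{main}), (\ref{defF}), (\ref{bgamma}) and (\ref{zvalue}) are our main result.

To extract fixed orders, we write $F=\sum_m(f_m+\gamma g_m)z^m+\cO(\gamma^2)$. With $\Lambda=L+\psi(1+z)-\psi(1)$,
\begin{align}
\sum_mf_mz^m&=(1-z^2)(1-2z\Lambda)\,,\\
\sum_mg_mz^m&=2z^2(1-2z\Lambda)+2(1-z^2)\Lambda(1-z\Lambda)\,.\notag
\end{align}
Thus $f_0=1$, $f_1=-2L$, $f_2=-1-2\zeta_2$, $f_3=2L+2\zeta_3$, and $f_m=2(-1)^m(\zeta_{m-2}-\zeta_m)$ for $m\ge4$. We set $e_m=b_2+m(b_1v_1+v_2)+\frac12m(m-1)v_1^2$. Then for every $k\ge3$
\begin{widetext}
\begin{align}
\omega_k=\cV_k-\frac{\pi^2}{12}\Big(\frac{\pi}{2\delta}\Big)^{k-5}\Big\{&\frac{\pi^2}{4\delta^2}f_{k-1}+\frac{\pi}{2\delta}\big[b_1+(k-2)v_1\big]f_{k-2}\notag\\
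&+\frac{\pi^2}{60}(6-5k)f_{k-1}+e_{k-3}f_{k-3}-\frac{\pi^2}{12}g_{k-3}\Big\}+\cO(\delta^{6-k})\,.\label{towers}
\end{align}
At four and five loops this becomes
\begin{align}
\omega_4={}&-\frac{\pi^3}{12}\frac{L}{\delta}+\frac{u_4}{\delta}+\frac{\pi^2(3+\pi^2)(7\pi^2-15)}{432}+\cO(\delta)\,,\label{four}\\
\omega_5={}&-\frac{\pi^6(15-\pi^2)}{2160\,\delta^2}-\frac{\pi^3(8\pi^2-27)}{144}\frac{L}{\delta}+\frac{u_5}{\delta}
+\frac{\pi^2}{12}\Big[\frac{19}{12}+\frac{401\pi^2}{360}+\frac{1477\pi^4}{4320}+\frac{181\pi^6}{7200}-\frac{1+\pi^2}{4}\zeta_3\notag\\
&+\Big(1+\frac{\pi^2}{3}\Big)\Big(\frac{\pi^2(\pi^2-12)}{8N^2}-\frac{\pi^2}{6}L\Big)\Big]+\cO(\delta)\,.\label{five}
\end{align}
\end{widetext}
The constants $u_4$ and $u_5$ involve the static potential at three and four loops, and we do not determine them. For $k\ge7$ all three powers in (\ref{towers}) are more singular than $\cV_k$, so their coefficients are complete. For $k\ge5$ the coefficient of $(\alpha_s/\pi)^k$ in $\Gc$ behaves as
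\begin{equation}\label{leading}
\Gc^{(k)}\simeq\frac23(-1)^kC_F\Big(\frac{\pi C_A}{2}\Big)^{k-1}\frac{\zeta_{k-3}-\zeta_{k-1}}{\delta^{k-3}}\,.
\end{equation}

The parameters were fixed from the $\delta^2$ and $1/\delta$ terms of (\ref{known}), and the other terms test the derivation. Eq.~(\ref{main}) reproduces the $\delta^4$ term of $\omega_1^+$, and the terms $\delta L$ and $\delta^3L$ of $\omega_2^-$. At three loops it predicts the constant $-\frac{\pi^2}{12}f_2=\frac{\pi^2}{12}+\frac{\pi^4}{36}$ and the term $\frac\pi3(b_1+v_1)\,\delta L$. Both agree with (\ref{plus}) and (\ref{minus}).

A separate test comes from the static potential. Expressed in terms of $\alpha_s$,
\begin{equation}
hb=\frac{C_A\alpha_s}{\pi}\Big[1+\frac{\alpha_s}{\pi}\frac{(47+6\pi^2)C_A-5n_f}{18}+\dots\Big]\,.
\end{equation}
The bracket is precisely the known correction to the ultrasoft running of $V_s$, which was obtained from the chromoelectric correlator \cite{BGSV}. Also, the four-loop light-by-light term of \cite{BDHY} contains neither $L/\delta$ nor a constant, as (\ref{four}) requires. We have not compared (\ref{four}) with the polylogarithmic expression of \cite{Kidonakis}.

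The effective theory also gives a result that is exact in the angle. Expanded around $\delta=0$, each $\omega_k$ is a polynomial in $L$ whose coefficients are Laurent series in $\delta$. For $k\ge2$ its degree is $k-1$, and
\begin{equation}\label{LL}
\omega_k=-\pi\cot\delta\;\frac{(\delta\cot\delta-1)^{k-1}}{(k-1)!}\,L^{k-1}+\dots\,,
\end{equation}
where the dots stand for lower powers of $L$. This fixes the highest iterated discontinuity at $\phi=\pi$.

To derive (\ref{LL}), we restore $\kappa$. The couplings of order $h$ come from one gluon propagator in the background field, stretched between the lines. Its short-distance expansion leads to the integrals
\begin{equation}
\Gamma(1-j-\epsilon)\int_{-\infty}^\infty\frac{dt\;t^{2l}}{(t^2+r^2)^{1-j-\epsilon}}\propto\Gamma\big(\tfrac12-l-j-\epsilon\big)\,,
\end{equation}
with integer $j$ and $l$, which are finite. So the couplings of order $h^0$ and $h$ are free of $\log\kappa$. The derivative of a coupling with respect to $\log\kappa$ is a sum over $j\ge1$ of $j$-loop counterterms. At each order in $\rho$, these are $h^j$ times polynomials in the couplings. By induction, a coupling of order $h^k$ has degree at most $k-1$ in $\log\kappa$. This degree can be reached in two ways. One is a one-loop counterterm in which exactly one coupling is beyond tree level. The other, for $k=2$, is a two-loop counterterm made of tree-level couplings alone.

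For the potentials the second way is excluded. Such a term is even in $\rho$ by the symmetry $n\to-n$, whereas $sV$ is odd. A one-loop counterterm, in turn, is a polynomial in the coefficient functions of (\ref{Lag}) and their $s$-derivatives. The functions multiplying $Q_i$ are proportional to $s^{d_i-1}$ and cannot produce $1/s$. The coupling beyond tree level must therefore itself be a potential. For $V\propto{\bf T}_1\cdot{\bf T}_2$, the color factors of this counterterm are $[{\bf T}_i^a,V]\,{\bf T}_j^a=\pm\frac12C_AV$. The leading logarithms thus obey the closed equation
\begin{equation}
\partial V/\partial\log\kappa=h\,\Theta(\delta)\,V\,,
\end{equation}
with some function $\Theta$.

We now choose $\kappa=\rho$, that is $\mu=1/s$. The integrals in $U$ then generate no further $\log\delta$. They carry an extra power of $h$, so they do not contribute to $h^kL^{k-1}$ for $k\ge2$. Hence the leading logarithms of $\sum_kh^k\omega_k$ are $-\pi h\cot\delta\,\exp(h\Theta L)$. The first line of (\ref{minus}) gives $\Theta=\delta\cot\delta-1$, which establishes (\ref{LL}). The $\ell$ term in the second line confirms it at three loops for arbitrary angle. Note that $h\Theta$ is the one-loop cusp anomalous dimension of an adjoint line, as in the Regge behavior of crossing Wilson lines \cite{KK}.

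Our results have several consequences. First, the parameters in (\ref{bgamma}) and (\ref{zvalue}) do not depend on $n_f$. The conjecture of \cite{GHKM} that all $\omega_k$ are independent of $n_f$ is known to fail at four loops \cite{GHS,BGHS}. We see that it does hold, at every loop order, for all terms displayed in (\ref{towers}) and (\ref{LL}) other than $\cV_k$.

Second, we can continue to pair production with relative rapidity $\vartheta$, by setting $\delta=-i\vartheta$ and $z=i\eta$ with $\eta>0$. Then $\cV$ and the subtraction term in $F$ are imaginary. The reflection formula for the Gamma function gives
\begin{align}
{\rm Re}\,\Gc={}&\frac{K\,b}{3}\,\vartheta^2\Big(1-\frac{\vartheta^2}{15}\Big)(2\vartheta)^{2\gamma}\notag\\
&\times e^{-\pi\eta}\left|\frac{\Gamma(2+\gamma+i\eta)}{\Gamma(2+\gamma)}\right|^2+\cR_6\,,\label{real}
\end{align}
in which nothing is left undetermined. At $\gamma=0$ the second line is $2\pi\eta(1+\eta^2)/(e^{2\pi\eta}-1)$, the P-wave Sommerfeld factor for a repulsive potential. The fixed-order terms of (\ref{real}) diverge at threshold from four loops on, but their sum is positive and falls exponentially with $\eta$.

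Third, the singularities (\ref{leading}) are produced by expanding in $\alpha_s$ before taking $\delta\to0$. Their series converges for $|z|<2$, that is $\delta>C_A\alpha_s/4$. In the opposite regime $z\gg1$ one has $\Lambda\to\log(C_A\alpha_s)-\psi(1)$. The sum then has a simple pole, whose residue contains $-C_FC_A^3\alpha_s^4\log(C_A\alpha_s)/(12\pi)$. This is the known logarithm of the static energy \cite{ADM,pNRQCD}.

Finally, the residue of $sV_s$ at $\delta=0$ is $rV_s$ for parallel lines, evaluated at $\epsilon=-\beta(\alpha_s)$. The renormalized potential is a power series in $\epsilon$. This residue therefore differs from the four-dimensional one by a multiple of $\beta(\alpha_s)$ at every order, which is the structure assumed in \cite{GHKM2,Review}. From four loops on, however, $\Gc$ receives further $1/\delta$ terms from $U$ that survive at $\beta=0$. The full angle dependence at five loops remains open, and eqs. (\ref{five}) and (\ref{LL}) give exact constraints on it.

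\end{document}
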